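\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\del{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\title[Commensurated subgroups of Poincar\'e duality groups]{Finiteness for commensurated subgroups of Poincar\'e duality groups -- from half the dimension to the whole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Controlling a resolution over a coset space $G/H$, and pushing its cycles to infinity by selections from a finite volley, leads to an algebraic fibration theorem in which nothing is assumed about the base. If $G$ is an $n$-dimensional Poincar\'e duality group over a field, and $H$ is a normal or commensurated subgroup of type $FP_{\lfloor n/2\rfloor}$, then $H$ is a Poincar\'e duality group. The bound is sharp. The same holds over $\Z$ when $n\leq 6$, and in all dimensions when $H$ is normal and $G/H$ has finite rational cohomological dimension. In dimension $3$ this answers a question of Hillman: finitely generated normal subgroups of infinite index in $PD_3$ groups are finitely presented. In dimension $4$ it shows that a finitely presented normal subgroup of a cocompact lattice in $\mathrm{PU}(2,1)$ is finite or of finite index.
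\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Resolutions controlled over a coset space}

Let $R$ be $\Z$ or a field, and take a pair of groups $H\leq G$. We ask that $G$ be a {\it $PD_n$ group over $R$}: it has type $FP$ over $R$, and $H^i(G;RG)$ is isomorphic to $R$ for $i=n$ and is zero otherwise.\footnote{When no ring is named, the ring is $\Z$.} We ask that $H$ be {\it commensurated}: $H\cap gHg^{-1}$ has finite index in $H$ for every $g\in G$. Normal subgroups are the main examples. To avoid trivial cases we assume throughout that $n\geq2$ and that $H$ is infinite and of infinite index.

The coset space $M=G/H$ is then the vertex set of a connected, locally finite graph on which $G$ acts with $H$ as a vertex stabilizer. A free $RG$-resolution of $R$ is controlled over $M$ by placing the basis element $gx$ over the vertex $gH$. Finiteness properties of $H$ thereby become statements about which chains can be supported over bounded subsets of $M$. Our subject is the effect of Poincar\'e duality on these statements.

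\subsection{Two general results on the pairs $(G,H)$}

When $G$ is the group of a closed aspherical $3$-manifold and $H$ is normal, finite generation already forces $H$ to be cyclic or a surface group. This is due to Stallings \cite{St62} and Hempel--Jaco \cite{HJ72}. How much finiteness is needed in dimension $n$, when there is no manifold and nothing is known about $G/H$? The answer is half the dimension:

\begin{thm}\label{field}
Let $G$ be a $PD_n$ group over a field $K$, and let $H$ be a commensurated subgroup of type $FP_{\lfloor n/2\rfloor}$ over $K$. Then $H$ is a $PD_d$ group over $K$ for some $d$ with $0<d<n$.

If $H$ is normal, then $\bar G=G/H$ has type $FP_\infty$ over $K$, and $H^p(\bar G;K\bar G)$ is $K$ for $p=n-d$ and is zero otherwise.
\end{thm}

For no $n$ can $\lfloor n/2\rfloor$ be lowered; see Example \ref{sharp}.

The next question is whether the fields can be assembled. We prove that the only possible obstruction is that $d$ might depend on the characteristic, and we remove this obstruction in two situations:

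\begin{thm}\label{integral}
Let $G$ be a $PD_n$ group and let $H$ be a commensurated subgroup of type $FP_{\lfloor n/2\rfloor}$. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $n\leq 6$;
\item $H$ is normal and $\cd_\Q(G/H)<\infty$;
\item $\cd_KH$ is the same for all prime fields $K$.
\end{enumerate}
Then the conclusions of Theorem \ref{field} hold with $\Z$ in place of $K$.
\end{thm}

Condition (c) is clearly necessary. We have not been able to decide whether it is automatic when $n\geq7$.

\subsection{The meaning in low dimensions}

\begin{enumerate}[(1)]
\item It has been known since the 1980s that a $PD_3$ group behaves like a $3$-manifold group with respect to its normal subgroups of type $FP_2$. For manifolds, Scott's coherence theorem reduces $FP_2$ to finite generation, but no such theorem is available for $PD_3$ groups. Hillman \cite{HiQ} asks whether a finitely generated normal subgroup of a $PD_3$ group must be finitely presentable. For subgroups of finite index this is the separate question whether $G$ itself is finitely presentable. For all others we have:

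\begin{cor}\label{three}
A non-trivial, finitely generated, commensurated subgroup of infinite index in a $PD_3$ group $G$ is infinite cyclic or is the group of a closed aspherical surface. If there is such a subgroup which is normal, then $G$ is the fundamental group of a closed aspherical $3$-manifold.
\end{cor}

\item In dimension $4$ the relevant condition is $FP_2$, which covers finitely presented subgroups:

\begin{cor}\label{four}
Let $G$ be the group of a closed aspherical $4$-manifold $X$, and let $H$ be an infinite normal subgroup of infinite index and of type $FP_2$. Then one of the following holds:
\begin{enumerate}[\rm (i)]
\item $H\cong\Z$;
\item $H$ is a closed surface group and $G/H$ is virtually a closed surface group;
\item $H$ is a $PD_3$ group and $G/H$ has two ends.
\end{enumerate}
If $\chi(X)\neq0$, only {\rm (ii)} is possible.
\end{cor}

\item Kapovich \cite{Ka98} showed that the group of a compact complex hyperbolic surface cannot map onto a hyperbolic surface group with finitely presented kernel. The restriction on the quotient can now be dropped:

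\begin{cor}\label{ball}
A normal subgroup of type $FP_2$ in a cocompact lattice of $\mathrm{PU}(2,1)$ is finite or has finite index.
\end{cor}
\end{enumerate}

\subsection{Bounded support and finitary pushes}

The method comes from the work of Bieri and Geoghegan \cite{BG16}. They control $G$-modules over a proper $CAT(0)$ space, and recognize finite generation over a point stabilizer as bounded support. They obtain bounded support from maps which push towards the points at infinity. Equivariant pushes are usually too rigid to exist, and their remedy is the following.

\begin{Def}[\cite{BG16}]
A {\it $G$-volley} is a $G$-equivariant assignment of a finite set $\Theta(y)$ to each element $y$ of a $G$-set. A map $\theta$ with $\theta(y)\in\Theta(y)$ for all $y$ is a {\it selection} from the volley. Additive selections are called {\it $G$-finitary}.
\end{Def}

Although a selection need not be equivariant, it moves supports by a uniformly bounded amount. Our space $M$ is not $CAT(0)$, but one volley still suffices to push cycles along every ray of $M$. We use these pushes to show that a cocycle of bounded support has a primitive of bounded support, one degree beyond the range in which $H$ is known to be finite. That degree is exactly what duality requires when $n$ is odd.

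\section{Extended Outline}

\subsection{The reduction by duality}

For a set $I$ we write $X^I$ for the direct product of copies of $X$ indexed by $I$. We use the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bi81}: a finitely generated group $H$ has type $FP_m$ over $R$, where $1\leq m\leq\infty$, if and only if $H_j(H;(RH)^I)=0$ for all $I$ and all $j$ with $1\leq j<m$.

\begin{prop}\label{reduction}
Let $G$ be a $PD_n$ group over $R$. Put $k=\lfloor n/2\rfloor$ and $\ell=n-k$. Let $H\leq G$ have type $FP_k$ over $R$. If
\begin{equation}\label{goal}
H^i\bigl(G;\Ind_H^G(RH)^I\bigr)=0\quad\text{for all $I$ and all }i\leq \ell,
\end{equation}
then $H$ has type $FP_\infty$ over $R$.
\end{prop}

\begin{proof}
Put $A=(RH)^I$. Twisting $RH$ by a character with values in the units of $R$ does not change its isomorphism type. Hence $\Ind_H^GA$ is unchanged, up to isomorphism, when it is twisted by the orientation character of $G$. Shapiro's Lemma and Poincar\'e duality give
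$$H_j(H;A)\cong H_j(G;\Ind_H^GA)\cong H^{n-j}(G;\Ind_H^GA).$$
This vanishes for $j\geq k$ by (\ref{goal}), and for $1\leq j<k$ because $H$ has type $FP_k$.
\end{proof}

Note that $\ell\leq k+1$ and $\ell<n$. So $H^i(G;RG)=0$ for $i\leq\ell$, which is (\ref{goal}) for a one-element set $I$. The general case asks for a uniform version of this vanishing.

\subsection{The main steps}

In Section \ref{control} we interpret (\ref{goal}) as a statement about cochains of bounded support over $M$. We also build a product complex, from a complex $C$ which models the base $M$ and a resolution $P$ which models the fiber $H$. Its cochains of bounded support form a tensor product, so over a field the uniform vanishing for this complex follows from the ordinary vanishing by the K\"unneth formula.

It remains to carry the result back to $G$. The comparison map is bounded over $M$ only up to degree $k$, because $H$ may need infinitely many cells of degree $k+1$. In Section \ref{pushing} we push cycles to infinity, and in Section \ref{comparison} we deduce that the cocycles which concern us do not detect the unbounded part. Theorem \ref{field} is proved in Section \ref{meaning}, Theorem \ref{integral} in Section \ref{integers}, and the corollaries in Section \ref{low}.

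\subsection{Digression: Review of earlier results}

\noindent{\bf A. Dimension three.} Normal subgroups of type $FP_2$ in $PD_3$ groups were analyzed by Thomas \cite{Th84} and Hillman \cite{Hi85}, and subnormal ones by Bieri and Hillman \cite{BH91}. Bowditch \cite{Bo04} completed the case of an infinite cyclic normal subgroup. Recently Heim and Thomas \cite{HT26} have studied $PD_3$ groups in which a homomorphism to $\mathbb R$ is replaced by a quasimorphism. There the base is again a line, whereas ours is arbitrary.

\smallskip
\noindent{\bf B. Half-dimensional finiteness.} The closest earlier work is that of Hillman and Kochloukova \cite{HK07}. They showed that type $FP_{\lfloor n/2\rfloor}$ suffices when $G/H\cong\Z$, and they treated quotients which are assumed to be Poincar\'e duality groups. The idea of combining duality with finiteness in half the degrees is theirs. For $H$ normal and $n$ even, Theorem \ref{field} can also be proved with the Lyndon--Hochschild--Serre spectral sequence. For $n$ odd that argument leaves one edge term undetermined, and Proposition \ref{vanish} is what disposes of it.

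\smallskip
\noindent{\bf C. Subgroups of type $FP_\infty$.} That duality descends to normal subgroups under full finiteness hypotheses goes back to Bieri \cite{Bi76}. Margolis \cite{Ma21,Ma23} views commensurated subgroups as fibers of coarse bundles and proves a K\"unneth theorem for them. Theorem \ref{descent}, and Theorem \ref{compare}(a) in degrees $\leq k$, are of this known kind. We prove them in the form we need.

\section{Controlled modules over $G/H$}\label{control}

In Sections \ref{control}--\ref{comparison} duality plays no part. We assume only that $G$ has type $FP_\infty$ over $R$, and that $H$ is an infinite commensurated subgroup of infinite index and of type $FP_k$ over $R$, for some $k\geq1$.

\subsection{Control maps}

Choose a finite symmetric generating set $S$ of $G$. Make $M=G/H$ a graph by joining $gH$ to $gsH$ for all $g\in G$ and $s\in S$. Since $H$ is commensurated, each double coset $HgH$ is a finite union of left cosets and also of right cosets. Hence $M$ is locally finite, and a subset of $G$ lies in finitely many left cosets of $H$ if and only if it lies in finitely many right cosets. The group $H$ fixes the base vertex $o=H$ and has finite orbits on $M$.

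A {\it controlled module} is an $RH$-module with an $H$-invariant $R$-basis and an $H$-map $h$ from this basis to $M$. An element {\it lies within $r$ of $m$} if $h$ takes every basis element in its support to the ball of radius $r$ about $m$. A linear map $\alpha$ between controlled modules is {\it bounded} if there is $r$ such that $\alpha(y)$ lies within $r$ of $h(y)$ for every basis element $y$.

We fix two free resolutions of $R$:
\begin{itemize}
\item $F$, over $RG$, finitely generated in every degree, with $F_0=RG$;
\item $P$, over $RH$, finitely generated in degrees $\leq k$, with $P_0=RH$.
\end{itemize}
We control $F$ by $h(gx)=gH$, where $x$ runs through the free generators. The boundary maps of $F$ are bounded, since they are $G$-maps between finitely generated modules. Cycles of degree $0$ are always understood to have augmentation $0$.

\subsection{Cochains of bounded support}

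Let $V$ be a controlled module and $A$ an $RH$-module. An $H$-homomorphism $V\to A$ has {\it bounded support} if, for some bounded set $B\subseteq M$, it vanishes on all basis elements $y$ with $h(y)\notin B$. These homomorphisms form a group $\Hom_b(V,A)$. Composition with a bounded $H$-map preserves bounded support.

\begin{lemma}\label{shapiro}
The cohomology of $\Hom_b(F,A)$ is $H^*(G;\Ind_H^GA)$. In particular, that of $\Hom_b(F,RH)$ is $H^*(G;RG)$.
\end{lemma}

\begin{proof}
Regard the coinduced module as the set of $H$-equivariant functions $G\to A$. Then $\Ind_H^GA$ is the submodule of functions supported on finitely many right cosets of $H$. An $H$-map $f:F_i\to A$ corresponds to the $G$-map $x\mapsto(g\mapsto f(gx))$ into the coinduced module. This takes values in $\Ind_H^GA$ precisely when, for each of the finitely many generators $x$, we have $f(gx)=0$ for $g$ outside finitely many right cosets. Replacing right cosets by left cosets, this says that $f$ has bounded support.
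\end{proof}

\subsection{The base complex}

\begin{lemma}\label{base}
There is an exact sequence of $RG$-modules
$$C_{k+1}\to C_k\to\dots\to C_0\to R\to0$$
in which each $C_p$ is a finite direct sum of modules $R[G/L]$ with $L$ of finite index in $H$. We may take $C_0=R[M]$, and we may take the boundaries of the basis elements of $C_1$ to be the differences $gsH-gH$. If $H$ is normal, we may take every $L$ to be $H$.
\end{lemma}

\begin{proof}
Each $R[G/L]$ has type $FP_k$ as an $RG$-module, since it is induced from the trivial $RL$-module. Recall \cite[Proposition 1.4]{Bi81} that the kernel of an epimorphism from a module of type $FP_{m-1}$ onto a module of type $FP_m$ has type $FP_{m-1}$. Thus $Z_0=\ker(C_0\to R)$ has type $FP_k$. It is generated by the elements $sH-H$ with $s\in S$.

Suppose that $p\leq k$ and that $Z_p\subseteq C_p$ has type $FP_{k-p}$. Choose finitely many generators $z_j$ of $Z_p$, using those just named if $p=0$. Every basis element of $C_p$ has a finite $H$-orbit, so the stabilizer $L_j$ of $z_j$ in $H$ has finite index in $H$. It equals $H$ if $H$ is normal. Let $C_{p+1}=\bigoplus_jR[G/L_j]$ map onto $Z_p$ in the evident way. If $p<k$, the kernel $Z_{p+1}$ has type $FP_{k-p-1}$, and we continue.
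\end{proof}

Put $C_p=0$ for $p>k+1$, and control $C$ by $h(gL)=gH$. The boundary maps are bounded, and only finitely many basis elements lie over each vertex. So the finitely supported $R$-valued functions on the bases form a cochain complex $C_c$ of free $R$-modules. We record three facts.

\begin{itemize}
\item $H^0(C_c)=0$, because $M$ is connected and infinite.
\item $H^1(C_c)\neq0$ if and only if $M$ has more than one end. Indeed, by exactness a $1$-cocycle is the coboundary of a function on $M$ which changes value across only finitely many edges. Its class is zero exactly when that function is constant outside a finite set.
\item If $H$ is normal and $\bar G=G/H$, then $C$ is a partial free resolution over $R\bar G$. So $\bar G$ has type $FP_{k+1}$ over $R$, and $H^p(C_c)=H^p(\bar G;R\bar G)$ for $p\leq k$.
\end{itemize}

\subsection{The product complex}

Let $T=C\otimes_RP$ with the diagonal action of $H$. This is an augmented complex of free $RH$-modules. We control it by $h(c\otimes y)=h(c)$, and its boundary maps are then bounded. Put
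$$D=\Hom_H(P,RH),$$
so that $H^q(D)=H^q(H;RH)$.

\begin{lemma}\label{tensor}
For every set $I$ there is an isomorphism of cochain complexes
$$\Hom_b\bigl(T,(RH)^I\bigr)\cong C_c\otimes_RD^I.$$
\end{lemma}

\begin{proof}
For an $RH$-module $V$, taking the coefficient of $1\in H$ identifies $\Hom_H(V,RH)$ with
$$V^\dagger=\{\lambda\in\Hom_R(V,R)\mid\text{for each $v$, }\lambda(av)=0\text{ for almost all }a\in H\}.$$
Let $U\subseteq C_p$ be the span of one $H$-orbit of basis elements. This orbit is finite. So a functional $\lambda$ on $U\otimes P_q$ lies in $(U\otimes P_q)^\dagger$ if and only if $\lambda(u\otimes-)\in P_q^\dagger$ for every $u$ in the orbit. Thus $\Hom_H(U\otimes P_q,RH)=\Hom_R(U,D^q)$. Since $U$ is free of finite rank, taking products gives
$$\Hom_H\bigl(U\otimes P_q,(RH)^I\bigr)=\Hom_R(U,R)\otimes (D^q)^I.$$
A cochain has bounded support exactly when it vanishes on all but finitely many of the summands $U\otimes P_q$. This gives the isomorphism in each degree. All the identifications take place inside $\Hom_R(T,R)^I$, so they respect the differentials.
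\end{proof}

\section{Pushing cycles to infinity}\label{pushing}

\subsection{A volley of pushes}

\begin{lemma}\label{volley}
There is a number $r_0$ with the following property. For every $r$ there are a number $r_1$ and linear maps $\theta_m,\eta_m$ $(m\in M)$ such that, whenever $z$ is a cycle of $F$ of degree $i\leq k$ lying within $r$ of $m$:
\begin{enumerate}[\rm (i)]
\item $\theta_mz$ is a cycle lying within $r_0$ of $m$;
\item $z-\theta_mz=\del\eta_mz$, and $\eta_mz$ lies within $r_1$ of $m$;
\item if $i<k$, then $\theta_mz$ bounds a chain lying within $r_0$ of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an augmentation-preserving $H$-chain map $\beta:P\to F$. The modules $P_0,\dots,P_k$ are finitely generated and $H$ fixes $o$. So their images lie within some $r_0$ of $o$.

Given $r$, let $F'$ be the smallest subcomplex of $F$ which is spanned by basis elements and contains all those of degree $\leq k$ lying within $r$ of $o$. Its basis is $H$-invariant and lies over a bounded set. So $F'$ is a complex of finitely generated free $RH$-modules. Choose an augmentation-preserving $H$-chain map $\alpha:F'\to P$, and put $\theta=\beta\alpha$. As $F$ is a resolution, there is an $H$-homotopy $\eta$ between $\theta$ and the inclusion $F'\to F$. By finite generation, the image of $\eta$ lies within some $r_1$ of $o$.

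This proves (i) and (ii) for $m=o$. If $i<k$, then $\alpha z=\del w$ for some $w\in P_{i+1}$. So $\theta z=\del\beta w$, which is (iii). For $m=gH$ put $\theta_m=g\theta g^{-1}$ and $\eta_m=g\eta g^{-1}$. These depend only on $m$, because $\theta$ and $\eta$ are $H$-maps.
\end{proof}

\begin{Rem}
For a basis element $y$ of degree $\leq k$, let $\Theta(y)$ consist of the chains $\theta_m(y)$ with $m$ within $r$ of $h(y)$. This set is finite and $\Theta(gy)=g\Theta(y)$. So $\Theta$ is a $G$-volley, and the maps $\theta_m$ are selections from it. When $r>r_0$, a cycle produced by $\theta_m$ can be pushed by $\theta_{m'}$ for any neighbor $m'$ of $m$. We can therefore follow any ray in $M$, and the constants $r_0$ and $r_1$ never grow.
\end{Rem}

A controlled complex has {\it uniform fillings in degree $i$} if for every $r$ there is $r'$ such that, for all $m\in M$, every $i$-cycle lying within $r$ of $m$ bounds a chain lying within $r'$ of $m$. Parts (ii) and (iii) of the lemma give:

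\begin{cor}\label{fillF}
$F$ has uniform fillings in degrees $<k$.\hfill$\square$
\end{cor}

\subsection{Primitives vanish on distant cycles}

In degree $k$ we cannot fill cycles uniformly, but we can still push them. This is enough for the following.

\begin{prop}\label{vanish}
Let $1\leq i\leq k+1$ and let $f\in\Hom_b(F_i,(RH)^I)$. Suppose that $f=b\circ\del$, where each coordinate $b_\iota:F_{i-1}\to RH$ of $b$ is an $H$-map of bounded support.\footnote{The bound is allowed to depend on $\iota\in I$.} Then for every $r$ there is a finite set $B_r\subseteq M$ such that $b(z)=0$ for every $(i-1)$-cycle $z$ lying within $r$ of a vertex outside $B_r$.
\end{prop}

\begin{proof}
We may assume $r\geq r_0+1$. Let $r_1$ be as in Lemma \ref{volley}. Let $B$ be the $r_1$-neighborhood of a finite set over which $f$ is supported. Since $M$ is connected and locally finite, $M-B$ has finitely many components. Let $B_r$ be the union of $B$ with the finite ones.

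Let $z$ lie within $r$ of $m_0\notin B_r$. The component of $M-B$ containing $m_0$ is infinite. So it contains a ray $m_0,m_1,m_2,\dots$ of distinct vertices, and this ray leaves every bounded set. Put
$$z_0=z,\qquad z_{t+1}=\theta_{m_t}z_t.$$
The definition makes sense because $z_{t+1}$ lies within $r_0$ of $m_t$, hence within $r$ of $m_{t+1}$. The chain $\eta_{m_t}z_t$ lies within $r_1$ of $m_t\notin B$. Therefore
$$b(z_t)-b(z_{t+1})=f(\eta_{m_t}z_t)=0.$$
So $b_\iota(z)=b_\iota(z_t)$ for all $\iota$ and $t$. For fixed $\iota$ the right side is zero when $t$ is large, because $b_\iota$ has bounded support.
\end{proof}

\section{Comparison with the product complex}\label{comparison}

\subsection{The comparison maps}

\begin{lemma}\label{fillT}
$T$ has uniform fillings in degrees $\leq k$. Every cocycle of degree $i\leq k+1$ in $\Hom_H(T,RH)$ vanishes on all $i$-cycles of $T$.
\end{lemma}

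\begin{proof}
For any subcomplex $C'\subseteq C$ spanned by basis elements, the augmentation of $P$ gives a homology isomorphism $C'\otimes P\to C'$, natural in $C'$.

Given $r$, take such a subcomplex $C'$ of finite rank which contains all basis elements within $r$ of $o$. Its cycles form a finitely generated $R$-module. So those of degree $\leq k$ all bound in a larger such subcomplex $C''$ of finite rank. Then, for each $g\in G$, every cycle of degree $\leq k$ in $gC'\otimes P$ bounds in $gC''\otimes P$. This proves the first assertion.

The second assertion follows for $i\leq k$. A cocycle of degree $k+1$ induces an $H$-map from $H_{k+1}(T)\cong H_{k+1}(C)\subseteq C_{k+1}$ to $RH$. Every element of $C_{k+1}$ has a finite $H$-orbit. No non-zero element of $RH$ does, as $H$ is infinite. So this map is zero.
\end{proof}

\begin{lemma}\label{maps}
There are augmentation-preserving $H$-chain maps and $H$-homotopies as follows.
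\begin{enumerate}[\rm (i)]
\item $\varphi:F\to T$, defined and bounded in degrees $\leq k+1$.
\item $\psi:T\to F$, defined in all degrees and bounded in degrees $\leq k$.
\item $\sigma:F_i\to F_{i+1}$ for $i\leq k$, with $\del\sigma+\sigma\del=1-\psi\varphi$, bounded for $i\leq k-1$.
\item $\tau:T_i\to T_{i+1}$ for $i\leq k$, with $\del\tau+\tau\del=1-\varphi\psi$, bounded for $i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In degree $0$, let $\varphi$ and $\psi$ send each $RH$-generator to a basis element over the same vertex. Continue by the usual induction on degree. The value on an $RH$-generator $y$ must be a chain with a prescribed boundary. In the ranges where boundedness is asserted, that boundary is a cycle lying within a fixed distance of $h(y)$. It has degree $\leq k$ if it lies in $T$, and degree $<k$ if it lies in $F$. Choose a uniform filling, by Lemma \ref{fillT} or Corollary \ref{fillF}. Since $H$ acts on $M$ by isometries, the $H$-linear extension is bounded. In the remaining degrees use the exactness of $F$.
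\end{proof}

Let $f$ be a cocycle on $F$ and let $u$ be an $RH$-valued cocycle on $T$, both of degree $i\leq k+1$. For $x\in F_i$ the chain $x-\psi\varphi x-\sigma\del x$ is a cycle, so $f$ vanishes on it. The same holds for $u$ and the corresponding cycles of $T$, by Lemma \ref{fillT}. Thus
\begin{align}
f&=f\psi\varphi+(f\sigma)\del,\label{eqf}\\
u&=u\varphi\psi+(u\tau)\del.\label{equ}
\end{align}
Lemma \ref{fillT} also shows that $u\varphi$ is a cocycle, even when $i=k+1$.

\subsection{The comparison theorem}

\begin{thm}\label{compare}
\begin{enumerate}[\rm (a)]
\item The map $\varphi^*:H^i(C_c\otimes D)\to H^i(G;RG)$ is injective for $i\leq k+1$ and bijective for $i\leq k$.
\item Let $i\leq k+1$. If $H^i(G;RG)=0$ and $H^i(C_c\otimes D^I)=0$, then $$H^i\bigl(G;\Ind_H^G(RH)^I\bigr)=0.$$
\end{enumerate}
\end{thm}

\begin{proof}
We use the identifications in Lemmas \ref{shapiro} and \ref{tensor}. A $0$-cocycle on $F$ or $T$ is constant on the basis, so it is zero if it has bounded support. We may therefore assume $i\geq1$.

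(a) Let $u$ be a cocycle of bounded support on $T_i$. Suppose that $u\varphi=b\del$, where $b$ has bounded support. By (\ref{equ}), $u=(b\psi+u\tau)\del$. Both $\psi$ and $\tau$ are bounded in degree $i-1\leq k$, so $b\psi+u\tau$ has bounded support. This proves injectivity.

If $i\leq k$ and $f$ is a cocycle of bounded support on $F_i$, then $f\psi$ and $f\sigma$ have bounded support. So (\ref{eqf}) proves surjectivity.

(b) Let $f\in\Hom_b(F_i,(RH)^I)$ be a cocycle. Since $H^i(G;RG)=0$, each coordinate of $f$ is the coboundary of a cochain $b_\iota$ of bounded support. So $f=b\del$ as in Proposition \ref{vanish}. We claim that $f\psi$ and $f\sigma$ have bounded support, although $\psi$ and $\sigma$ need not be bounded in the relevant degrees.

For a basis element $y$ of $T_i$ and a basis element $x$ of $F_{i-1}$ we have
$$f\psi(y)=b(\psi\del y),\qquad f\sigma(x)=b(x-\psi\varphi x-\sigma\del x).$$
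On the right, $\varphi$ and $\psi$ are applied in degree $i-1\leq k$, and $\sigma$ is applied in degree $i-2\leq k-1$. There they are bounded. So the two arguments of $b$ are $(i-1)$-cycles lying within a fixed distance $r$ of $h(y)$ and of $h(x)$ respectively. By Proposition \ref{vanish}, both values are zero outside $B_r$. This proves the claim.

Thus $f\psi$ is a cocycle in $C_c\otimes D^I$. By hypothesis $f\psi=a\del$ for some $a$ of bounded support. Now (\ref{eqf}) gives $f=(a\varphi+f\sigma)\del$, and $a\varphi+f\sigma$ has bounded support.
\end{proof}

\section{The meaning of half-dimensional finiteness}\label{meaning}

From now on $G$ is a $PD_n$ group over $R$. We first show that it is enough to reach type $FP_\infty$.

\begin{thm}\label{descent}
Let $H$ be a commensurated subgroup of type $FP_\infty$ over $R$. Then $H$ is a $PD_d$ group over $R$, with $0<d<n$. If $H$ is normal, then $\bar G=G/H$ has type $FP_\infty$ over $R$, and $H^p(\bar G;R\bar G)$ is $R$ for $p=n-d$ and is zero otherwise.
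\end{thm}

\begin{proof}
Since $\cd_RH\leq n$, the group $H$ has type $FP$ and $H^q(D)=0$ for $q>n$. Apply the previous sections with any $k\geq2n$. By Theorem \ref{compare}(a), for $i\leq k$ the group $H^i(C_c\otimes D)$ is $R$ if $i=n$ and is zero otherwise.

By the K\"unneth formula, $\bigoplus_{p+q=i}H^p(C_c)\otimes H^q(D)$ embeds in $H^i(C_c\otimes D)$ with torsion cokernel. Taking $i=n$, we find $e$ and $d$ with $e+d=n$ and
$$H^e(C_c)\otimes H^d(D)\cong R.$$
Both $e$ and $d$ are positive, since $H^0(C_c)=0=H^0(D)$. Tensoring with a suitable element of $H^d(D)$ gives a non-zero homomorphism $H^e(C_c)\to R$. Hence $R$ is a direct summand of $H^e(C_c)$, and $H^q(D)$ embeds in $H^{e+q}(C_c\otimes D)$ for every $q$. It follows that $H^q(D)=0$ for $q\neq d$ and that $H^d(D)\cong R$. So $H$ is a $PD_d$ group over $R$.

In turn, $H^p(C_c)$ embeds in $H^{p+d}(C_c\otimes D)$. So $H^e(C_c)\cong R$, and $H^p(C_c)=0$ for all other $p\leq k-d$. Since $k$ is arbitrarily large, the statement about $\bar G$ follows from the third fact after Lemma \ref{base}.
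\end{proof}

\begin{proof}[Proof (of Theorem \ref{field})]
Take $R=K$, $k=\lfloor n/2\rfloor$ and $\ell=n-k$. For $i\leq\ell$ we have $H^i(G;KG)=0$. So $H^i(C_c\otimes D)=0$ by Theorem \ref{compare}(a). By the K\"unneth formula,
\begin{equation}\label{kunneth}
H^p(C_c)=0\quad\text{or}\quad H^q(D)=0\qquad\text{whenever }p+q\leq\ell.
\end{equation}
Since $H^q(D^I)=H^q(D)^I$, the same formula gives $H^i(C_c\otimes D^I)=0$ for all $I$ and all $i\leq\ell$. Now Theorem \ref{compare}(b) yields (\ref{goal}). By Proposition \ref{reduction}, $H$ has type $FP_\infty$ over $K$, and Theorem \ref{descent} applies.
\end{proof}

\begin{example}\label{sharp}
Let $G$ be the product of $k$ copies of the group of a closed orientable surface of genus $2$. Let $H$ be the kernel of an epimorphism $G\to\Z$ which is non-zero on each factor. By Meinert's inequality (see \cite{BG10}) and the Bieri--Renz criterion \cite{BR88}, $H$ has type $FP_{k-1}$. It does not have type $FP$ over any field, for the Wang sequence would then give $\chi(G)=0$. As $H$ is normal in the $PD_{2k}$ group $G$ and in the $PD_{2k+1}$ group $G\times\Z$, the bound $\lfloor n/2\rfloor$ is sharp for every $n\geq2$.
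\end{example}

\section{Integral coefficients}\label{integers}

\subsection{Two lemmas on change of coefficients}

Let $X$ be a non-negatively graded cochain complex of torsion-free abelian groups. We say that $X$ {\it vanishes below $m$} if $H^q(X\otimes K)=0$ for all $q<m$ and all prime fields $K$.

\begin{lemma}\label{below}
$X$ vanishes below $m$ if and only if $H^q(X)=0$ for $q<m$ and $H^m(X)$ is torsion-free. In that case $X^I$ vanishes below $m$. If also $X'$ vanishes below $m'$, then $X\otimes X'$ vanishes below $m+m'$.
\end{lemma}

\begin{proof}
The first statement is read off from the exact sequences
$$0\to H^q(X)\otimes K\to H^q(X\otimes K)\to\Tor(H^{q+1}(X),K)\to0.$$
It implies the second. The third is the K\"unneth formula over $K$.
\end{proof}

We will use the following observation twice. Let $L$ be a free $\Z\Gamma$-resolution of $\Z$ which is finitely generated in degrees $\leq m$, and let $K$ be a prime field. The map $\Hom_\Gamma(L,\Z\Gamma)\otimes K\to\Hom_\Gamma(L,K\Gamma)$ is bijective in degrees $\leq m$ and injective in degree $m+1$. So it induces an isomorphism on cohomology in degrees $\leq m$. For $K=\Q$ or $\F_p$, the same holds with coefficients in $\Z_{(p)}\Gamma$ in place of $\Z\Gamma$.

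\begin{lemma}\label{semicont}
Let $\Gamma$ have type $FP_m$ over $\Z$ and be a $PD_m$ group over $\Q$, where $m\geq1$. Then for every prime $p$ there is $i\leq m$ with $H^i(\Gamma;\F_p\Gamma)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Put $\Lambda=\Z_{(p)}$ and $X=\Hom_\Gamma(L,\Lambda\Gamma)$, with $L$ as above. Then $H^i(X\otimes\F_p)=0$ for $i\leq m$. So $p$ acts invertibly on $H^i(X)$, and
$$H^i(X)=H^i(X)\otimes\Q=H^i(\Gamma;\Q\Gamma)\qquad(i\leq m).$$
This is zero for $i<m$. For $i=m$ it is a right $\Lambda\Gamma$-module $U$ which is a $\Q$-vector space.

Let $\dots\to Y^{m-1}\to Y^m\to U$ be a free $\Lambda\Gamma$-resolution. Since $X$ is exact below degree $m$, there is a cochain map $Y\to X$ inducing the identity of $U$. Applying $-\otimes_{\Lambda\Gamma}\Lambda$ and taking $H^0$ gives a homomorphism
$$\nu:\Tor_m^{\Lambda\Gamma}(U,\Lambda)\longrightarrow H^0(\Gamma;\Lambda)=\Lambda.$$
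Its source is a $\Q$-vector space, so $\nu=0$.

On the other hand, let $L'$ be a finitely generated projective $\Q\Gamma$-resolution of $\Q$ of length $m$. By duality, $X'=\Hom_\Gamma(L',\Q\Gamma)$ is a projective resolution of $U$. A chain map $L'\to L\otimes\Q$ over the identity induces a map $X\otimes\Q\to X'$. The composite $Y\otimes\Q\to X\otimes\Q\to X'$ is a map of projective resolutions which is an isomorphism on $U$. So it is a homotopy equivalence, and it induces an isomorphism from $\Tor_m^{\Lambda\Gamma}(U,\Lambda)\otimes\Q$ onto $H^0(X'\otimes_{\Q\Gamma}\Q)=\Q$. This isomorphism factors through $\nu\otimes\Q=0$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{integral}}

Put $k=\lfloor n/2\rfloor$ and $\ell=n-k$, and form $C$, $P$ and $D$ over $\Z$. For a prime field $K$, the complexes $C\otimes K$ and $P\otimes K$ serve as the corresponding data over $K$.

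By Theorem \ref{field}, $H$ is a Poincar\'e duality group over $K$. Let $d(K)=\cd_KH$ be its dimension. Let $e(K)\leq\infty$ be the least degree in which $C_c\otimes K$ has cohomology. Both numbers are positive, and (\ref{kunneth}) says that
\begin{equation}\label{same}
d(K)+e(K)>\ell.
\end{equation}
We claim that under any of the hypotheses (a)--(c) we have
\begin{equation}\label{mixed}
d(K)+e(K')>\ell\quad\text{for all prime fields $K$ and $K'$.}
\end{equation}

This claim implies the theorem. Let $e$ be the least of the numbers $e(K)$, and let $d$ be the least of $k+1$ and the numbers $d(K)$. Then $d+e>\ell$, by (\ref{mixed}) or because $k+2>\ell$. The complex $C_c$ vanishes below $e$. By the observation before Lemma \ref{semicont}, $D$ vanishes below $d$. Lemma \ref{below} now gives $H^i(C_c\otimes D^I)=0$ for all $I$ and all $i\leq\ell$. We conclude, as over a field, by Theorem \ref{compare}(b), Proposition \ref{reduction} and Theorem \ref{descent}.

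Suppose then that $d(K)+e(K')\leq\ell$. Both summands are at most $\ell-1\leq k$. By (\ref{same}),
$$d(K)\neq d(K')\quad\text{and}\quad e(K)\neq e(K').$$
This already contradicts (c).

Assume (a). Then $\ell\leq3$, so $d(K)=1$ or $e(K')=1$. In the first case $H$ has more than one end, and so $d(K')=1$. In the second case $M$ has more than one end, and so $e(K)=1$. Either way we have a contradiction.

Assume (b), and put $\bar G=G/H$. By Theorem \ref{field}, for each prime field $E$ the cohomology $H^*(\bar G;E\bar G)$ is concentrated in degree $\bar d(E)=n-d(E)$. Since $e(K')\leq k$, we have $\bar d(K')=e(K')\leq k$. Both $H$ and $\bar G$ have type $FP_k$ over $\Z$. Both are Poincar\'e duality groups over $\Q$; for $\bar G$ this is where we use $\cd_\Q\bar G<\infty$. So Lemma \ref{semicont} gives two implications:
\begin{enumerate}[(I)]
\item if $d(\Q)\leq k$, then $d(E)\leq d(\Q)$ for all $E$;
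\item if $\bar d(\Q)\leq k$, then $\bar d(E)\leq\bar d(\Q)$ for all $E$.
\end{enumerate}
At least one of them applies, since $d(\Q)+\bar d(\Q)=n\leq2k+1$. If (I) applies, then $\bar d(\Q)\leq\bar d(K')\leq k$, so (II) applies. If (II) applies, then $d(\Q)\leq d(K)\leq k$, so (I) applies. Hence both apply. Together they show that $d(E)=d(\Q)$ for all $E$, which contradicts $d(K)\neq d(K')$.\hfill$\square$

\section{Low-dimensional considerations}\label{low}

We use the following known facts.
\begin{itemize}
\item A $PD_1$ group is infinite cyclic, and a $PD_2$ group is the group of a closed aspherical surface (Eckmann--M\"uller \cite{EM80}, Eckmann--Linnell \cite{EL83}).
\item A group $\Gamma$ of type $FP_2$ over $\Q$ with $H^2(\Gamma;\Q\Gamma)\cong\Q$ is virtually a closed surface group. A $PD_3$ group with an infinite cyclic normal subgroup is the group of a closed Seifert fibered $3$-manifold. Both are due to Bowditch \cite{Bo04}.
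\item A finite aspherical complex whose group has a non-trivial abelian normal subgroup has Euler characteristic $0$ (Rosset \cite{Ro84}).
\end{itemize}

\subsection{Dimension three}

\begin{proof}[Proof (of Corollary \ref{three})]
Since $G$ is torsion-free, the given subgroup $H$ is infinite. Finite generation is type $FP_1$, so by Theorem \ref{integral}(a), $H$ is a $PD_d$ group with $d=1$ or $2$. This gives the first statement.

Let $H$ be normal. If $d=1$, Bowditch's theorem applies. If $d=2$, then $H^1(G/H;\Z[G/H])\cong\Z$, so $G/H$ has two ends. It therefore has a finite normal subgroup with quotient $\Z$ or $\Z/2*\Z/2$. The preimage $H'$ of that finite subgroup is torsion-free and contains $H$ with finite index. So it too is a $PD_2$ group.

If $G/H'\cong\Z$, then by the Dehn--Nielsen theorem $G$ is the group of the mapping torus of a surface homeomorphism. Otherwise $G$ is the amalgam over $H'$ of two surface groups, each containing $H'$ with index $2$. Then $G$ is the group of a union of two twisted $I$-bundles along their boundaries. In both cases the manifold is closed and aspherical.
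\end{proof}

\subsection{Dimension four}

\begin{proof}[Proof (of Corollary \ref{four})]
By Theorem \ref{integral}(a), $H$ is a $PD_d$ group with $1\leq d\leq3$. If $d=1$, then $H\cong\Z$, and $\chi(X)=0$ by Rosset's theorem. If $d=2$, then $H$ is a surface group. By Theorem \ref{field} over $\Q$ and Bowditch's theorem, $G/H$ is virtually a surface group. If $d=3$, then $G/H$ has two ends. So $G$ has a subgroup $H\rtimes\Z$ of finite index, with $H$ of type $FP$, and the Wang sequence gives $\chi(X)=0$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{ball})]
Suppose that $H$ is an infinite normal subgroup of infinite index and of type $FP_2$. Intersecting with a subgroup of finite index, we may assume that the lattice $G$ is torsion-free. It is then the group of a compact complex hyperbolic surface $X$, and $\chi(X)>0$.

By Corollary \ref{four}, after passing to a finite cover there is an exact sequence
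$$1\to H\to G\to\pi_1(\Sigma)\to1$$
in which $H$ is a closed surface group and $\Sigma$ is a closed orientable aspherical surface. Since $\chi(H)\chi(\Sigma)=\chi(X)\neq0$, the surface $\Sigma$ is hyperbolic. But by Kapovich's theorem \cite{Ka98}, the group of a compact complex hyperbolic surface fits into no such sequence with $H$ finitely presented.
\end{proof}

\end{document}
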